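\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[global domination excludes minimality]
{A short proof that global domination excludes minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Zhang proved that a $C^1$ diffeomorphism of a closed manifold with
a nontrivial dominated splitting is never minimal. We give an
elementary proof, which produces a nondense orbit by a single
construction of nested disks. It needs no sifting or selecting lemma,
no shadowing lemma and no invariant manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A minimal diffeomorphism can have positive topological entropy, as
Herman's examples \cite{H} show. It cannot have a uniformly expanding
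invariant foliation, since an argument of Ma\~n\'e
\cite[Lemma 5.2]{M} (see also \cite{BRHRHTU}) then produces a
nonrecurrent point. Zhang \cite{Z} discovered that domination alone is
already an obstruction. The purpose of this note is to give a direct
proof of his theorem.

Let $f$ be a $C^1$ diffeomorphism of a closed Riemannian manifold $M$.
A {\it global dominated splitting} is a decomposition $TM=E\oplus F$
into $Df$-invariant subbundles of positive rank such that, for some
$C\ge1$ and $\lambda\in(0,1)$,
\begin{equation}\label{domi}
\|Df^n|_{E(x)}\|\cdot\|Df^{-n}|_{F(f^nx)}\|<C\lambda^n
\qquad(x\in M,\ n\ge1).
\end{equation}
The bundles of such a splitting are continuous
\cite[Appendix B.1]{BDV}; this standard fact is the only result from
dynamics that we quote. We call $f$ {\it minimal} if all its orbits
are dense, that is, if $M$ is its only nonempty closed invariant set.

\vskip.4cm

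\noindent{\bf Main Theorem} (Zhang \cite{Z}){\bf .} {\it No $C^1$
diffeomorphism of a closed manifold with a global dominated splitting
is minimal.}

\vskip.4cm

The proof in \cite{Z}, the only earlier one we know, uses an adapted
metric \cite{Go} and has three cases. If $E$ is uniformly contracted
or $F$ is uniformly expanded, it applies Ma\~n\'e's argument to the
strong stable or unstable foliation. Otherwise, either Liao's sifting
lemma \cite{L} and the Liao--Gan shadowing lemma \cite{G} give a
periodic orbit, or a hypothesis of the sifting lemma fails and this
gives a proper $\omega$-limit set. Tian \cite{T} extended the theorem
to a weaker notion of domination by reducing to Zhang's result. For
partially hyperbolic maps much more is known about nondense orbits;
see Wu \cite{W}.

We keep Ma\~n\'e's idea of choosing nested disks that avoid an open
set, and make it work without uniform expansion. Take a point $p$
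whose past expands $F$. If $f$ is minimal, every small disk roughly
tangent to $F$ lies near a point of the backward orbit of $p$. By
domination a piece of the disk follows the orbit of that point, and so
becomes large in bounded time. If the disk starts away from $p$, this
piece cannot come very close to $p$ before it is large, because points
close to $p$ have just been expanded. Once it is large, we choose a
small subdisk away from $p$ and start again.

The ingredients have classical origins. Proposition \ref{point} is an
elementary relative of Pliss's lemma \cite{P}. Proposition
\ref{follow} is a crude form of one step of the graph transform
\cite{HPS}, at a scale that varies along the orbit as in \cite{G}. The
growth of disks tangent to a cone field along expanding orbit segments
is familiar from \cite{ABV}. We prove below all that we need of these
ideas.

\section{expanding pasts and disks tangent to cones}

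A change of metric only changes the constant $C$ in \eqref{domi}. By
approximating a continuous metric for which $E\perp F$, we choose a
smooth metric for which both projections of the splitting have norm at
most $2$. Consider the positive continuous functions
$$a(x)=\|Df|_{E(x)}\|,\qquad b(x)=\|Df^{-1}|_{F(fx)}\|^{-1}.$$
They are the largest stretching along $E$ and the smallest stretching
along $F$. In this section we assume that
\begin{equation}\label{strong}
b\ge 200^2\,a,
\end{equation}
as is the case for any sufficiently high power of $f$. Passing to
$f^{-1}$ exchanges $E$ and $F$, and replaces $a(x)$ and $b(x)$ by
$1/b(f^{-1}x)$ and $1/a(f^{-1}x)$. So it preserves \eqref{strong}.

\begin{pro}\label{point}
After replacing $f$ by $f^{-1}$ if necessary, there is a point
$p\in M$ such that
\begin{equation}\label{past}
\prod_{j=1}^{k}b(f^{-j}p)\ge200^k\quad\text{for all }k\ge1.
\end{equation}
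\end{pro}

\begin{proof}
Put $c=\sqrt{ab}$, so that $b\ge200c$ and $1/a\ge200/c$. Define two
decreasing sequences of compact sets by
\begin{align*}
A_n&=\Big\{x:\ \textstyle\prod_{j=1}^{k}c(f^{-j}x)\ge1
\text{ for }1\le k\le n\Big\},\\
A'_n&=\Big\{x:\ \textstyle\prod_{j=0}^{k-1}c(f^{j}x)\le1
\text{ for }1\le k\le n\Big\}.
\end{align*}
Take any $x\in M$ and let $i\in\{0,\dots,2n\}$ maximize
$\prod_{j=0}^{i-1}c(f^jx)$. Then $f^ix\in A_n$ if $i\ge n$, and
$f^ix\in A_n'$ if $i\le n$. So $A_n\cup A'_n$ is never empty, and one
of $\bigcap A_n$, $\bigcap A'_n$ contains a point $p$. This point
satisfies \eqref{past} for $f$ or for $f^{-1}$, respectively.
\end{proof}

Next we fix a scale at which $f$ is close to its derivative. The cones
$$\mathcal C(x)=\{u+v:\ u\in E(x),\ v\in F(x),\ |u|\le|v|/4\}$$
satisfy $Df\,\mathcal C(x)\subset\mathcal C(fx)$, since $a\le b$. For
$w=u+v\in\mathcal C(x)$ we have
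\begin{equation}\label{cone}
|v|\ge\tfrac45|w|,\qquad
|Df\,w|\ge\tfrac34b(x)|v|\ge\tfrac35b(x)|w|.
\end{equation}
Let $P_y$ be the projection onto $F(y)$ along $E(y)$, and define
$\pi_y=P_y\circ\exp_y^{-1}$ near $y$. Thus $D_y\pi_y=P_y$ and
$|\pi_yx|\le2d(x,y)$. There is $\delta>0$, smaller than the
injectivity radius, such that whenever $d(x,y)\le\delta$:
\begin{enumerate}
\item[(i)] $b(x)\le2b(y)$;
\item[(ii)] $|D_x\pi_y\,w|\ge\frac12|w|$ and
$|D_xf\,w|\ge\frac12b(y)|w|$ for all $w\in\mathcal C(x)$;
\item[(iii)] if $\pi_yx=0$, then $d(fx,fy)\le2a(y)\,d(x,y)$.
\end{enumerate}
Indeed, for $x=y$ and $|w|=1$ the inequalities in (i) and (ii) are
strict by \eqref{cone}, so they persist by continuity and compactness.
In (iii), the shortest geodesic from $y$ to $x$ starts tangent to
$E(y)$. For small $\delta$ its unit tangent vectors are uniformly
close to the initial one, so $Df$ stretches them by at most $2a(y)$.

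Let $W\subset M$ be a connected $C^1$ submanifold without boundary, of
the same dimension as $F$, whose tangent spaces lie in the cones. Then
$fW$ is again such a submanifold. Write $d_W$ for the length distance
in $W$, so that $d\le d_W$, and put
$$W(x,r)=\{z\in W:\ d_W(x,z)\le r\}.$$
If this ball is compact, we call it a {\it disk} with center $x$ and
radius $r$; its topological type plays no role. A disk $W(x,r)$
contains the disk $W(x',s)$ whenever $d_W(x,x')+s\le r$. Disks of
small radius exist: take for $W$ the image under $\exp_x$ of a small
open ball about $0$ in $F(x)$. Open balls in $M$ are denoted by
$B(x,r)$.

We use the following form of the inverse function theorem. Let $h$ be
a $C^1$ map from a neighborhood in $W$ of a disk $W(x,r)$ to a
Riemannian manifold $W'$ of the same dimension as $W$. If
$|Dh\,w|\ge\mu|w|$ at all points of the disk, with $\mu>0$, then
\begin{equation}\label{lift}
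h\big(W(x,r)\big)\supset W'(hx,\mu r).
\end{equation}
To see this, take a path from $hx$ of length less than $\mu r$, and
lift it by local inverses of $h$, starting at $x$. Any partial lift
has length less than $r$, so it stays in the compact disk and can be
continued to the end. Hence the left side of \eqref{lift} contains the
open ball, and being compact it contains the closed ball.

Say that a disk of radius $r$ is {\it near} $y$ if its center is at
distance at most $r/8$ from $y$. The next two propositions allow a
disk to follow an orbit and to avoid a point.

\begin{pro}\label{follow}
Let $\Delta$ be a disk of radius $r\le\delta/2$ near $y$. Then
$\Delta\subset B(y,\delta)$, and $f\Delta$ contains a disk of radius
$b(y)r/4$ near $fy$.
\end{pro}

\begin{proof}
The first assertion holds because $9r/8<\delta$. Write
$\Delta=W(x,r)$. Since $|\pi_yx|\le r/4$, (ii) and \eqref{lift} for
$h=\pi_y$ give a point $x'\in W(x,r/2)$ with $\pi_yx'=0$. By (ii) and
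\eqref{lift} for $h=f$, the image of $W(x',r/2)\subset\Delta$ contains
the closed ball in $fW$ with center $fx'$ and radius $r'=b(y)r/4$.
This ball is therefore compact, so it is a disk. Finally
$d(x',y)\le r$, and (iii) and \eqref{strong} give
$d(fx',fy)\le2a(y)r\le r'/8$.
\end{proof}

\begin{pro}\label{avoid}
Let $p\in M$ and $0<20\rho\le\delta$. Every disk of radius at least
$20\rho$ contains a disk of radius $\rho$ disjoint from $B(p,\rho)$.
\end{pro}

\begin{proof}
Let $W(x,r)$ be the disk. By (ii) and \eqref{lift}, and since
$F\ne0$, the set $\pi_x(W(x,16\rho))$ contains a vector of norm
$8\rho$. So some $x'\in W(x,16\rho)$ has $d(x,x')\ge4\rho$. One of
$x$, $x'$ is at distance at least $2\rho$ from $p$, and we take it as
the new center.
\end{proof}

\section{domination and nondense orbits}

\begin{proof}[Proof of Main Theorem]
Suppose that $f$ is minimal. Choose a power $f^\ell$ satisfying
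\eqref{strong}, and a minimal set $Y$ of $f^\ell$. The sets
$Y,fY,\dots,f^{\ell-1}Y$ are minimal for $f^\ell$, so any two are
equal or disjoint. Their union is closed and $f$-invariant, so it is
$M$. Hence $Y$ is open, and is a closed manifold. Replacing $(M,f)$ by
$(Y,f^{\ell})$ or $(Y,f^{-\ell})$, we may assume that $f$ is minimal,
that \eqref{strong} holds, and that a point $p$ satisfies
\eqref{past}.

Fix $\rho>0$ so small that $20\rho\le\delta/2$ and a disk of radius
$20\rho$ exists. Call a disk {\it large} if its radius is at least
$20\rho$. By minimality the $\alpha$-limit set of $p$ is $M$, so there
is $N$ such that $\{f^{-1}p,\dots,f^{-N}p\}$ is $\rho/8$-dense in $M$.
The set
$$U=\Big\{z\in B(p,\rho):\ \prod_{j=1}^kb(f^{-j}z)>160^k
\text{ for }1\le k\le N\Big\}$$
is open, and it contains $p$ by \eqref{past}.

\medskip

\noindent{\bf Claim.} {\it For every large disk $\Delta$ there are
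$n\ge1$ and disks $\Delta_0,\dots,\Delta_n$, with
$\Delta_0\subset\Delta$ and $\Delta_{k+1}\subset f\Delta_k$, such that
$\Delta_0,\dots,\Delta_{n-1}$ are disjoint from $U$ and $\Delta_n$ is
large.}

\medskip

Proposition \ref{avoid} gives a disk $\Delta_0\subset\Delta$ of radius
$\rho$ disjoint from $U$. It is near $y=f^{-m}p$ for some
$1\le m\le N$. Put
$$r_k=\rho\prod_{j=0}^{k-1}\frac{b(f^jy)}4 .$$
Then $r_0=\rho$, and $r_m\ge50^m\rho$ by \eqref{past}. So there is a
first $n$ with $r_n\ge20\rho$, and $1\le n\le N$. For $k<n$ we have
$r_k<20\rho\le\delta/2$. Thus $n$ applications of Proposition
\ref{follow} give disks $\Delta_k\subset f\Delta_{k-1}$ of radius
$r_k$ near $f^ky$, for $1\le k\le n$. The last one is large.

Let $z\in\Delta_k$ with $1\le k<n$. For $1\le j\le k$ we have
$f^{-j}z\in\Delta_{k-j}\subset B(f^{k-j}y,\delta)$, so (i) gives
$$\prod_{j=1}^kb(f^{-j}z)\le2^k\prod_{j=0}^{k-1}b(f^jy)
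=8^k\,\frac{r_k}{\rho}<8^k\cdot20\le160^k .$$
Hence $z\notin U$, and the Claim is proved.

Start with any large disk and apply the Claim repeatedly, each time to
the last disk obtained. Concatenating the strings
$\Delta_0,\dots,\Delta_{n-1}$, we get an infinite sequence of disks
$(\Delta_k)_{k\ge0}$, all disjoint from $U$, with
$\Delta_{k+1}\subset f\Delta_k$. The nested nonempty compact sets
$f^{-k}\Delta_k$ have a common point $z$, whose forward orbit never
enters $U$. Then $\omega(z)$ is a nonempty closed invariant set that
does not contain $p$. This contradicts minimality.
\end{proof}

\begin{remark}
A proper minimal subset $\Lambda\subset M$ may well carry a dominated
splitting: take a saddle fixed point, or the invariant circle in
\cite[Remark 1]{Z}. The proof does not apply to such a set because the
center chosen in Proposition \ref{avoid} need not be within $\rho/8$
of $\Lambda$. There may then be no orbit of $\Lambda$ for the new disk
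to follow.
\end{remark}

\end{document}
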